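\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{frontmatter}

\title{Equipartition law and Tsallis statistics \\
on multifractal phase space with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic clusters on a self-similar phase space whose parts may
overlap arbitrarily. For every real $q>1$, the partition function is shown to
obey an exact scalar renewal equation. On the line, for incommensurate
similarity ratios and $f(d(q))>0$, we prove that the power law
$w_q\simeq\gamma^{\tau(q)}$, assumed only up to a bounded factor, forces the
partition function to have a constant limiting amplitude. The specific heat
then tends to $\tau(q)/2$ at low temperature and, for integer $q$, a small
subsystem follows the Tsallis distribution. Under weak separation,
incommensurability alone gives these laws in any dimension. In general they
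fail in the plane, as an explicit example shows.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Thermostatistics of a complex system depends on how its statistical weight
changes with the resolution of the phase space. If this space carries a measure
$\mu$ and is divided into cells $I$ of size $\gamma$, the weight of order $q$ is
\cite{Halsey}
\begin{equation}
w_q(\gamma)=\sum_I\mu(I)^q\simeq\gamma^{\tau(q)},\qquad
\tau(q)=qd(q)-f(d(q)), \label{1}
\end{equation}
where $f(d)$ is the spectrum of local dimensions. For a smooth line one has
$\tau=q-1$, and for a monofractal $\tau=d(q-1)$. The latter case was related to
the Tsallis entropy in \cite{GP}. Olemskoi \cite{Ol,OKB} obtained a power law
of the form (\ref{1}) by steepest descent and argued that it leads to Tsallis
statistics and to the equipartition law $E_q=c\tau(q)NT$.

However, the energy is a logarithmic derivative, so it feels even a bounded
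amplitude hidden in Eq.~(\ref{1}). For Cantor-like spectra this amplitude makes
the specific heat oscillate \cite{TS}. Renewal theory removes such oscillations
when the similarity ratios are incommensurate and the open set condition holds
\cite{Lalley,Lau,Olsen}. It has been extended to special overlapping systems,
which obey second-order identities \cite{LN2} or are essentially of finite type
\cite{NX}. For general overlaps, the results known to us concern exponents
only: the existence of $\tau(q)$ \cite{PS}, its value under exponential
separation \cite{Sh}, and the dimension of $\mu$ \cite{Ho,KK}.

Our aim is to decide when Eq.~(\ref{1}) does imply these thermodynamic laws,
with no restriction on the overlaps. The model and the results are given in
Section 2. The renewal equation is derived in Section 3, and the case of the
line is settled in Section 4. Thermodynamic consequences are discussed in
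Section 5. Section 6 treats the plane, and Section 7 concludes.

\section{Multifractal phase space}

Let finitely many contracting similarities $S_i$ of $\mathbb R^D$ and
probabilities $p_i>0$ define the measure $\mu=\sum_ip_iS_i\mu$, where $g\mu$
denotes the image of $\mu$ under $g$. We suppose that $\mu$ has no atoms and
call its support $K$. For a similarity $g$ with ratio $r$ we put $l(g)=-\ln r$,
and $\ell=\max_il(S_i)$. The ratios are \emph{incommensurate} if the numbers
$l(S_i)$ do not lie in a discrete subgroup of $\mathbb R$. Below, $q>1$ is
fixed, $C$ and $c$ are positive constants which may change from line to line,
and $\asymp$ means equality up to such constants.

According to \cite{PS}, the limit
$\tau=\tau(q)=\lim_{\gamma\to0}\ln w_q(\gamma)/\ln\gamma$ exists and
$w_q(\gamma\gamma')\le Cw_q(\gamma)w_q(\gamma')$. Hence $\tau>0$ and
$w_q(\gamma)\ge c\gamma^\tau$ for $\gamma\le1$. Thus Eq.~(\ref{1}), read as
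equality up to a bounded factor, is the condition
\begin{equation}
w_q(\gamma)\le C\gamma^{\tau},\qquad 0<\gamma\le1. \label{H1}
\end{equation}
We shall also need the contributing monofractal to have positive dimension:
$f(d(q))\equiv qd(q)-\tau(q)>0$, where $d(q)$ is the right derivative of
$\tau$. Since $\tau$ is concave, this is equivalent to
\begin{equation}
\tau<qd_{\min},\qquad d_{\min}\equiv\lim_{q'\to\infty}\frac{\tau(q')}{q'}
=\lim_{\gamma\to0}\frac{\ln\max_I\mu(I)}{\ln\gamma}. \label{H2}
\end{equation}

Let $q$ particles $y_j$, each with a priori distribution $\mu$, be bound to
their centre $\bar y$ by the energy $H=\frac12\sum_j|y_j-\bar y|^2$. The
identity $\sum_j|x-y_j|^2=q|x-\bar y|^2+2H$ brings the configurational
partition function $\int{\rm e}^{-\beta H}{\rm d}\mu^{\otimes q}$ to the form
\begin{equation}
Z_q(\beta)=\left(\frac{q\beta}{2\pi}\right)^{D/2}\int\left[\int
{\rm e}^{-\beta|x-y|^2/2}{\rm d}\mu(y)\right]^q{\rm d}x. \label{Z}
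\end{equation}
We take Eq.~(\ref{Z}) as the definition for all real $q>1$. With
$\beta=1/T={\rm e}^{2t}$, it is convenient to introduce
\begin{equation}
F_t(x)={\rm e}^{(\tau+D)t/q}\int{\rm e}^{-\beta|x-y|^2/2}{\rm d}\mu(y),\qquad
\nu_t({\rm d}x)=F_t(x)^q{\rm d}x. \label{F}
\end{equation}
The total mass of the escort measure $\nu_t$ is the amplitude
\begin{equation}
U(t)=(2\pi/q)^{D/2}\beta^{\tau/2}Z_q(\beta)\asymp
{\rm e}^{\tau t}w_q({\rm e}^{-t}). \label{U}
\end{equation}
In particular, $U\ge c$ for $t\ge0$, $U\le C{\rm e}^{\tau t}$ for $t\le0$, and
condition (\ref{H1}) says that $U$ is bounded.

Consider the random walk $g_n=S_{i_1}\cdots S_{i_n}$, whose letters are drawn
independently with probabilities $p_i$. Let $G(g)$ be the probability that it
visits the map $g$, with $G({\rm id})=1$. Let $g(s)$ be its first position with
$l\ge s$, and $P_s$ the law of $g(s)$, so that $\mu=\sum_gP_s(g)g\mu$. The
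system is \emph{weakly separated} \cite{LN} if each ball of radius
${\rm e}^{-s}$ meets $gK$ for a bounded number of distinct maps $g$ with
$P_s(g)>0$. Our results are as follows.

\medskip\noindent
{\bf Theorem 1.} {\it Let the ratios be incommensurate and $q>1$ be real.
Suppose that either

(a) $D=1$, the overlaps are arbitrary, and conditions (\ref{H1}), (\ref{H2})
hold; or

(b) $D$ is arbitrary and the system is weakly separated.

\noindent Then $\beta^{\tau/2}Z_q(\beta)$ has a finite positive limit as
$T\to0$. For $N$ independent clusters, both $E_q/NT$ and the specific heat
$N^{-1}{\rm d}E_q/{\rm d}T$ tend to $\tau(q)/2$. For integer $q$, a small
subsystem in contact with them has the Tsallis distribution (\ref{Ts}) in the
low-energy limit.}

\medskip\noindent
{\bf Theorem 2.} {\it There is a self-similar measure in the plane with
incommensurate ratios which satisfies conditions (\ref{H1}), (\ref{H2}) at
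$q=2$, but for which $E_2/T$ has no limit and the distribution (\ref{Ts}) fails.}

\section{Renewal equation}

Denote by $F^g_t$ the function (\ref{F}) formed with $g\mu$ instead of $\mu$. A
change of variables gives
\begin{equation}
(F_t^g)^q{\rm d}x={\rm e}^{\tau l(g)}\,g\nu_{t-l(g)}. \label{scal}
\end{equation}
For separated systems, the renewal equation comes from
$F_t^q\approx\sum_ip_i^q(F_t^{S_i})^q$. With overlaps, different words may give
the same map, and the weights $p_i^q$ must be replaced.

To find the replacement, we use the theorem of Dellacherie, Mart\'inez and San
Mart\'in \cite{DMS}, whose integer case is due to Chen \cite{Chen}. Call a
matrix an M-matrix if it has nonpositive off-diagonal entries and a nonnegative
inverse. The theorem states that if all entries of the inverse of an M-matrix
are raised to a real power $q\ge1$, the result is again the inverse of an
M-matrix.

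Fix $x$, $t$ and $L>0$. Take as states the maps $g$ with $G(g)>0$ and
$l(g)\le L$, ordered by $l$, followed by one extra state $\partial$. Put
\[
P(g,g')=\sum_{i:\,gS_i=g'}p_i,\qquad
P(g,\partial)=\sum_{i:\,l(gS_i)>L}p_iF_t^{gS_i}(x),\qquad P(\partial,\cdot)=0.
\]
The matrix $P$ is strictly triangular, so $1-P$ is an M-matrix. Its inverse has
the entries $G(g^{-1}g')$ at $(g,g')$ and, by self-similarity, $F^g_t(x)$ at
$(g,\partial)$. The entrywise $q$th power of this inverse is therefore
$(1-k)^{-1}$, with a strictly triangular matrix $k\ge0$. Writing
$k(g)=k({\rm id},g)$, the first row of the identity $(1-k)(1-k)^{-1}=1$ reads
\begin{equation}
G(g)^q=\sum_{g'}k(g')G(g'^{-1}g)^q\quad(g\ne{\rm id}),\qquad
F_t^q\ge\sum_{l(g)\le L}k(g)(F^g_t)^q. \label{k}
\end{equation}
The first relation determines $k(g)$ recursively, so $k(g)$ does not depend on
$x$, $t$ or $L$. Define the measures
\[
\kappa=\sum_gk(g){\rm e}^{\tau l(g)}\delta_{l(g)},\qquad
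R=\sum_gG(g)^q{\rm e}^{\tau l(g)}\delta_{l(g)}.
\]
Integrating the inequality in (\ref{k}) over $x$ and letting $L\to\infty$, we
arrive at
\begin{equation}
R=\sum_{n\ge0}\kappa^{*n},\qquad U=\kappa*U+b,\qquad b\ge0. \label{ren}
\end{equation}
This renewal equation holds for every self-similar measure considered here.

The walk makes a bounded number of visits with $l\in[s,s+1]$. Hence
$\sum G(g)F_s^g\le CF_s$ over this range, and Eq.~(\ref{scal}) gives
$R[s,s+1]\le CU(s)={\rm e}^{o(s)}$. It follows that $\kappa$ has mass at most
one, since otherwise $\int{\rm e}^{-\epsilon l}{\rm d}R$ would diverge for some
$\epsilon>0$. As $U(-\infty)=0$, iteration of Eq.~(\ref{ren}) yields $U=R*b$.

We also note the bounds
\begin{equation}
|U^{(j)}(t)|\le C_jU(t),\qquad j\ge1. \label{der}
\end{equation}
Indeed, let $z={\rm e}^t|x-y|$ and let brackets denote the average with the
weight in Eq.~(\ref{F}). Then
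$|\partial_t^jF_t^q|\le C_jF_t^q\langle1+z^{2j}\rangle\le
C_jF_t^{q-1}F_{t-\ln2}$. It remains to use H\"older's inequality and
$U(t-\ln2)\asymp U(t)$.

Suppose now that $U$ is bounded and that
\begin{equation}
R[0,L]\ge cL\quad\text{for all large }L. \label{rec}
\end{equation}
By the elementary renewal theorem \cite{Feller}, $\kappa$ is then a probability
measure with a finite mean. It is not a lattice measure, because $R$ charges
every $l(S_i)$. The inequality $\int_{-\infty}^{2L}U\ge R[0,L]\int_{-\infty}^Lb$
shows that $b$ is integrable. For a continuous probability density $\vartheta$
with compact support, $b*\vartheta$ is therefore directly Riemann integrable.
The key renewal theorem \cite{Feller} gives the limit of
$U*\vartheta=R*(b*\vartheta)$. Since $U'$ is bounded, we may shrink the support
of $\vartheta$ and obtain
\begin{equation}
\lim_{t\to\infty}U(t)=\frac{\int b(t){\rm d}t}{\int l\,\kappa({\rm d}l)}
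\in(0,\infty). \label{lim}
\end{equation}

Under weak separation, $w_q({\rm e}^{-s})\le C\sum_gP_s(g)^q$, so that
\[
c\le U(s)\le CR[s,s+\ell]\le CR[0,\ell].
\]
The last step is the usual bound for a renewal measure. Thus $U$ is bounded and
condition (\ref{rec}) holds. This proves the convergence in case (b).

\section{Arbitrary overlaps on the line}

Let $D=1$ and assume conditions (\ref{H1}), (\ref{H2}). On the line,
$\tau\le q-1$. If $\tau=q-1$, then $F_t$ is a fixed multiple of $\mu$ smoothed
by the heat kernel. In this case $U$ increases with $t$ and, being bounded,
converges. So we take $\tau<q-1$ and prove the estimate (\ref{rec}). Put
$\alpha=\tau/q$. The mass of a measure is denoted by $|\cdot|$, the total
variation norm by $\|\cdot\|$, and the minimum of two measures by $\wedge$.

\subsection{Limiting escort measure}

For an interval $I$ of length ${\rm e}^{-s}\le1$, let $aI$ be the concentric
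interval that is $a$ times longer. Put
\[
M_I={\rm e}^{\alpha s}\sum_{g:\ gK\cap3I\ne\emptyset}P_s(g).
\]
The sets $gK$ here have diameter at most $C|I|$, so
$M_I\le{\rm e}^{\alpha s}\mu(C_0I)$ for a constant $C_0$. On $2I$, the other
maps contribute to $F_t=\sum_gP_s(g)F_t^g$ only Gaussian tails, which vanish as
$t\to\infty$. By Minkowski's inequality and Eq.~(\ref{scal}), every weak limit
point $\nu'$ of $\nu_t$ therefore obeys
\begin{equation}
\nu'(I)\le CM_I^q\le C|I|^{-\tau}\mu(C_0I)^q\le C\nu_s(I),\qquad
\sum_IM_I^q\le C, \label{loc}
\end{equation}
where the sum runs over a grid of mesh ${\rm e}^{-s}$. The bound by $\nu_s(I)$
follows directly from Eq.~(\ref{F}).

Fix one limit point $\nu=\lim\nu_{t_n}$. It is nonzero and is carried by $K$.
Taking $s=t_n\to\infty$ in Eq.~(\ref{loc}) shows that $\nu'\le C\nu$ for all
limit points $\nu'$. By condition (\ref{H2}) and Eq.~(\ref{loc}), $\nu$ has no
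atoms.

\subsection{Rigidity of the escort measure}

Let $\mathcal K$ be the compact set of affine maps $h$ with $|l(h)|\le\ell$ and
$hK\cap K\ne\emptyset$. We claim that, for each $\delta>0$, the set
\[
\mathcal C_\delta=\{h\in\mathcal K:\ |\nu\wedge h\nu|\ge\delta\}
\]
is closed and at most countable. The underlying idea, that approximate
translation invariance forces full dimension, is that of the inverse theorems
in \cite{Ho,Sh}. Here it is needed at a single scale only.

The set is closed because $|\nu\wedge h\nu|=|\nu|-\frac12\|\nu-h\nu\|$, and the
norm is lower semicontinuous under weak convergence. Suppose that it is
uncountable, and put $\eta_h=\nu\wedge h\nu$. The triples
$(h,\eta_h,h^{-1}\eta_h)$ lie in the separable space
$\mathcal K\times L^1(\nu)\times L^1(\nu)$. Hence one of them is the limit of
triples belonging to maps $h'_n\ne h$. For $h_n=h'_nh^{-1}$ and $\eta=\eta_h$,
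this gives
\[
h_n\to{\rm id},\qquad h_n\ne{\rm id},\qquad\|h_n\eta-\eta\|\to0,\qquad
0\ne\eta\le\nu.
\]
Write $h_n(x)-x=\delta_n(a_n+b_nx)$ with $|a_n|+|b_n|=1$ and $\delta_n\to0$.
Pass to a subsequence along which $(a_n,b_n)\to(a,b)$. As $\eta$ has no atoms,
there is a compact interval $J$ with $\eta(J)>0$ on which $|a+bx|\ge2c_0>0$.

Fix an integer $m$. For large $n$ and $x$ near $J$, the points $h_n^jx$,
$0\le j<m$, move monotonically with steps between $c_0\delta_n$ and
$C\delta_n$. The measure $\eta^{(n)}=\bigwedge_{j<m}h_n^{-j}\eta$ tends to
$\eta$ in norm. Cover $J$ by grid intervals $I$ of length $c_0\delta_n/2$. By
Eq.~(\ref{loc}), for each $j<m$,
\[
\eta^{(n)}(I)^{1/q}\le\eta(h_n^jI)^{1/q}\le C\delta_n^{-\alpha}\mu(C_0h_n^jI).
\]
The intervals $C_0h_n^jI$ have bounded overlap and lie in $CmI$. Summation over
$j$ gives $\eta^{(n)}(I)\le Cm^{-q}\delta_n^{-\tau}\mu(CmI)^q$. Condition
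(\ref{H1}) yields $\sum_I\mu(CmI)^q\le Cm(m\delta_n)^\tau$. Letting
$n\to\infty$, we find
\[
\eta(J)\le Cm^{1+\tau-q},
\]
with $C$ independent of $m$. Since $\tau<q-1$, this contradicts $\eta(J)>0$,
and the claim is proved.

\subsection{Two paths to the same point}

On the product of the space of infinite words and the line, define measures
$Q_t$ as follows. The words beginning with ${\bf i}$ and the element ${\rm d}x$
receive the mass $p_{\bf i}F_t^{S_{\bf i}}F_t^{q-1}{\rm d}x$. The $x$-marginal
of $Q_t$ is $\nu_t$. Let $Q$ be a weak limit along a subsequence of $t_n$.
H\"older's inequality, Eq.~(\ref{scal}) and the bound $\nu'\le C\nu$ give, for
closed intervals $E$,
\[
Q([{\bf i}]\times E)\le Cp_{\bf i}{\rm e}^{\alpha l(S_{\bf i})}
\left[S_{\bf i}\nu(E)\right]^{1/q}\nu(E)^{1-1/q}.
\]
Differentiating with respect to $\nu$, we obtain
\begin{equation}
Q([{\bf i}]\,|\,x)\le Cp_{\bf i}{\rm e}^{\alpha l(S_{\bf i})}
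\Delta_{S_{\bf i}}(x),\qquad
\Delta_g\equiv\left(\frac{{\rm d}\,g\nu}{{\rm d}\nu}\right)^{1/q}. \label{post}
\end{equation}
The derivative is that of the absolutely continuous part. The function
$\Delta_g$ vanishes outside $gK$, and $\int\Delta_g^q{\rm d}\nu\le|\nu|$.

Choose $x$ with law $\nu/|\nu|$, and then two independent words with law
$Q(\cdot|x)$. Let $g(s)$ and $g'(s)$ be the positions of the two walks. Their
relative position $\Gamma(s)=g(s)^{-1}g'(s)$ lies in $\mathcal K$. Let us show
that, for some $\delta>0$,
\begin{equation}
\Pr\{\Gamma(s)\in\mathcal C_\delta\}\ge1/2\quad\text{for all }s\ge0.
\label{tight}
\end{equation}
Let $I$ be the grid interval of length ${\rm e}^{-s}$ containing $x$. Call $g$
regular if $\Lambda^{-1}\le M_I\Delta_g(x)\le\Lambda$. By Eq.~(\ref{post}),
$g(s)$ violates the lower bound with probability at most $C/\Lambda$. For the
upper bound we use
\[
\int_{M_I\Delta_g>\Lambda}\Delta_g\,{\rm d}\nu\le C(M_I/\Lambda)^{q-1}.
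\]
Summing over $g$ and $I$ shows that it is violated with probability at most
$C\Lambda^{1-q}\sum_IM_I^q\le C\Lambda^{1-q}$.

The set of $x\in I$ where both $g$ and $g'$ are regular has $\nu$-measure at
most $(\Lambda M_I)^q|g\nu\wedge g'\nu|$. So the probability that $x\in I$ and
that the two positions are the regular maps $g,g'$ is at most
\[
CP_s(g)P_s(g'){\rm e}^{2\alpha s}(\Lambda/M_I)^2(\Lambda M_I)^q
|\nu\wedge g^{-1}g'\nu|.
\]
Summing over $I$ and over the pairs with $g^{-1}g'\notin\mathcal C_\delta$, we
get
\[
\Pr\{\Gamma(s)\notin\mathcal C_\delta\}\le
C\left(\Lambda^{-1}+\Lambda^{1-q}+\Lambda^{q+2}\delta\right).
\]
Choosing first $\Lambda$ and then $\delta$ proves Eq.~(\ref{tight}).

\subsection{Recurrence}

Average the law of $\Gamma(s)$ over $0\le s\le s_n$, with $s_n\to\infty$ chosen
so that the averages converge weakly. Since $\mathcal C_\delta$ is closed, the
limit gives it mass at least $1/2$. Since it is countable, the limit has an
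atom $h_0$ of some mass $\lambda>0$.

Fix $L$ and an open neighbourhood $V$ of $h_0$. The mean of
$\int_0^L1_V(\Gamma(s+u)){\rm d}u$, averaged over $s$, is asymptotically at
least $\lambda L$. The Cauchy--Schwarz inequality, as in the proof of the
Poincar\'e recurrence theorem, gives
\begin{equation}
\liminf_{n\to\infty}\frac1{s_n}\int\limits_0^{s_n}{\rm d}s\int\limits_0^L
\Pr\{\Gamma(s)\in V,\ \Gamma(s+u)\in V\}\,{\rm d}u\ge\frac{\lambda^2L}2.
\label{poin}
\end{equation}
The increments $v=g(s)^{-1}g(s+u)$ and $v'=g'(s)^{-1}g'(s+u)$ satisfy
$\Gamma(s+u)=v^{-1}\Gamma(s)v'$. For $u\le L$ they belong to a finite set of
maps. If $V$ is small enough, depending on $L$, a return to $V$ therefore forces
the exact equality $v'=h_0^{-1}vh_0$. Thus the first walk determines the
increment of the second one.

Let $A_v(x)$ be the probability, given $x$, that a walk visits $g(s)v$. By
Eq.~(\ref{post}),
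\[
A_v\le CG(v){\rm e}^{\alpha l(v)}\sum_gP_s(g){\rm e}^{\alpha s}\Delta_{gv}.
\]
Here $\Delta_{gv}$ vanishes outside $gK$. Minkowski's inequality on each grid
interval gives
\[
\int A_v^q{\rm d}\nu\le CG(v)^q{\rm e}^{\tau l(v)}\sum_IM_I^q
\le CG(v)^q{\rm e}^{\tau l(v)}.
\]
The two walks are independent given $x$, and $|l(v')-u|\le\ell$. So the
probability in Eq.~(\ref{poin}) is at most
\[
C\int\max_{|l(v)-u|\le\ell}A_v\,{\rm d}\nu\le
C\left(R[u-\ell,u+\ell]\right)^{1/q}.
\]
Integrating over $u$ and using H\"older's inequality, we arrive at
\[
\lambda^2L\le CL^{1-1/q}R[0,L+\ell]^{1/q},
\]
where $C$ and $\lambda$ do not depend on $L$. This is the estimate (\ref{rec}).
The limit (\ref{lim}) thus exists in case (a) as well.

\section{Discussion}

It remains to derive the thermodynamic statements of Theorem 1. For $N$
independent clusters, Eq.~(\ref{U}) gives
\begin{equation}
E_q=-N\frac{\partial\ln Z_q}{\partial\beta}
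=\frac{NT}2\left[\tau-(\ln U)'\right],\qquad
\frac{{\rm d}E_q}{{\rm d}T}=\frac{E_q}T+\frac N4(\ln U)''. \label{E}
\end{equation}
The function $U$ has a positive limit, and its derivatives are bounded by
Eq.~(\ref{der}). Hence $U'$ and $U''$ tend to zero. We obtain the equipartition
law
\begin{equation}
E_q=\tfrac12\tau(q)NT\,[1+o(1)],\qquad T\to0, \label{eq}
\end{equation}
together with the limit $\tau(q)/2$ of the specific heat. This is the law
proposed in \cite{Ol}, with $c=1/2$. For a smooth line it counts the $q-1$
vibrational modes of a cluster.

For integer $q$, $Z_q^N$ is the Laplace transform of the distribution of the
total energy. Let $\Omega(E)$ be the measure of the states with energy at most
$E$. Karamata's Tauberian theorem \cite{Feller} turns
$Z_q^N\sim{\rm const}\cdot\beta^{-N\tau/2}$ into
$\Omega(E)\sim{\rm const}\cdot E^{N\tau/2}$ as $E\to0$.

Add a subsystem with finitely many levels $\varepsilon_j\ge0$, the lowest of
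them zero, and weight equally all joint states of energy at most $E$. Then
$P_j\propto\Omega(E-\varepsilon_j)$. As $E\to0$ at fixed $\varepsilon_j/E$,
\begin{equation}
P_j\propto\left[1-(\tilde q-1)\tilde\beta\varepsilon_j\right]_+^{1/(\tilde q-1)},
\qquad\tilde q=1+\frac2{N\tau(q)},\qquad\tilde\beta=\frac{N\tau(q)}{2E}.
\label{Ts}
\end{equation}
This completes the proof of Theorem 1. The passage from a power-law bath to the
Tsallis distribution is known \cite{PP,Al}; what is established here is that an
overlapping multifractal is such a bath. Note that in our model the
non-additivity parameter is one plus the inverse heat capacity, rather than the
value $1/\tau(q)$ suggested in \cite{Ol}.

In case (a) with $\tau<q-1$, the proof also shows that $\kappa$ has mass one.
If distinct words give distinct maps, then $k(S_i)=p_i^q$ and all other $k(g)$
vanish. So conditions (\ref{H1}), (\ref{H2}) imply the classical equation
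$\sum_ip_i^q{\rm e}^{\tau l(S_i)}=1$, with no quantitative separation of the
maps.

\section{Oscillations in the plane}

To prove Theorem 2, take in the complex plane the four maps
$z\mapsto(z+e)/2$, $e\in\{0,1,\sqrt2,1+\sqrt2\}$, with probabilities
$(1-\epsilon)/4$. Add the map
\[
S(z)={\rm i}+{\rm e}^{{\rm i}\varphi}z/81,\qquad\varphi=\pi\sqrt2,
\]
with a small probability $\epsilon$. The ratios are incommensurate, and $K$
lies in the disc $|z|\le2.5$. Put $1-\epsilon=2^{-a}$ and $\sigma=\frac12+a$.
Constants in this section do not depend on $\epsilon$.

Let $\eta_m$ be the uniform measure on the points $2^{-m}(j+j'\sqrt2)$,
$0\le j,j'<2^m$. These points are $c4^{-m}$-separated. Splitting according to
the first occurrence of $S$ gives
\begin{equation}
\mu=\sum_{m<t}\mu_m+\mu_{\ge t},\quad
\mu_m=\epsilon2^{-am}\eta_m*(2^{-m}S)\mu,\quad
\mu_{\ge t}=2^{-at}\eta_t*(2^{-t}{\rm id})\mu, \label{dec}
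\end{equation}
where $t$ is now an integer. We show that the neighbourhood of the real axis
dominates $w_2$, and that this neighbourhood feels only the ratio $1/2$.

\subsection{Power law}

Let $\|\cdot\|_t$ be the $\ell^2$ norm of the masses of the grid squares of side
$2^{-t}$. Rigid motions and bounded dilations change it by bounded factors. Let
$\mathcal Z(k,n)$ consist of the measures on a segment of length $3$ and
direction ${\rm e}^{-{\rm i}k\varphi}$ that give mass at most $2^{-n}$ to each
subsegment of length $2^{-n}$. Thus $\eta_m\in C\mathcal Z(0,2m)$. Fix $t_0$
and define, for $k\ge1$,
\[
B_k=\sup\left\{2^{\sigma t+n/4}\|\zeta*\mu\|_t:\ \zeta\in\mathcal Z(k,n),\
0\le n\le t\le t_0\right\}.
\]
These numbers are bounded in $k$. Applying $S^{-1}$ and cutting the enlarged
segment into $81$ parts, we get for $k\ge0$ and $n\le t\le t_0$
\begin{equation}
\|\zeta*S\mu\|_t\le C2^{-\sigma t-n/4}B_{k+1},\qquad\zeta\in\mathcal Z(k,n).
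\label{step}
\end{equation}

Take $\zeta\in\mathcal Z(k,n)$ with $k\ge1$, and put $s_k=|\sin k\varphi|$. For
$m<t$, cut $\zeta$ and $\eta_m$ into pieces $\zeta_I$, $\eta_J$ on segments of
length $2^{-m}$. Each measure $\zeta_I*\eta_J*(2^{-m}S)\mu$ lies in a disc of
radius $C2^{-m}$. We dilate it by $2^m$ and apply Eq.~(\ref{step}) to
$\zeta_I$ if $m\le n/2$, and to $\eta_J$ otherwise. Its norm $\|\cdot\|_t$ is
then at most $C\omega_{IJ}2^{-\sigma(t-m)}X_m$, where
\[
\begin{array}{lll}
\omega_{IJ}=4^{-m},&X_m=2^{-(n-m)/4}B_{k+1}&\quad\text{if }m\le n/2,\\
\omega_{IJ}=|\zeta_I|2^{-m},\quad&X_m=2^{-\bar m/4}B_1&\quad\text{if }m>n/2,
\end{array}
\]
and $\bar m=\min(m,t-m)$.

The weights $\omega_{IJ}$ have a bounded sum. The pieces that meet a given
square of side $2^{-m}$ have total weight at most $C2^{-m-\min(m,n)}/s_k$.
Indeed, the vertical coordinate confines $I$ to a segment of length
$C2^{-m}/s_k$, and each $I$ allows boundedly many $J$. The Cauchy--Schwarz
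inequality now gives
\[
2^{\sigma t+n/4}\|\zeta*\mu_m\|_t\le C\epsilon s_k^{-1/2}\times
\left\{\begin{array}{ll}2^{-m/4}B_{k+1},&m\le n/2,\\
2^{-\bar m/4}B_1,&m>n/2.\end{array}\right.
\]
By the same count, $\zeta*\mu_{\ge t}$ gives each square of side $2^{-t}$ mass
at most $C2^{-at-t-n}/s_k$. It therefore contributes at most $Cs_k^{-1/2}$.
Summing the terms of Eq.~(\ref{dec}), we obtain
\begin{equation}
B_k\le Cs_k^{-1/2}\left(1+\epsilon B_1+\epsilon B_{k+1}\right). \label{B}
\end{equation}

The numbers $k\sqrt2$, $0\le k\le j$, are $c/j$-separated modulo one. Hence
$\prod_{k\le j}s_k\ge c^jj!/j^j\ge c^j$. For small $\epsilon$, iteration of
Eq.~(\ref{B}) gives $B_1\le C(1+\epsilon B_1)$. So $B_1\le C$, uniformly in
$t_0$.

Repeat the estimate that uses $\eta_J$, with $\zeta$ replaced by a point mass.
The local weight is now at most $C2^{-m}$, and we find
\begin{equation}
2^{\sigma t}\|\mu_m\|_t\le C\epsilon2^{-\bar m/4}\ \ (m<t),\qquad
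2^{\sigma t}\|\mu_m\|_t\le C\epsilon\ \ (m\ge t). \label{small}
\end{equation}
The second bound holds because $\eta_m$ gives mass at most $C2^{-t}$ to
intervals of length $2^{-t}$. For the same reason, and because $\mu_{\ge t}$
lies in $C2^t$ squares, $2^{\sigma t}\|\mu_{\ge t}\|_t\asymp1$. Therefore
$w_2(\gamma)\asymp\gamma^{1+2a}$, which is condition (\ref{H1}) with
$\tau(2)=1+2a$.

Let $\xi_t$ be the largest $\mu$-mass of a disc of radius $2^{-t}$.
Eq.~(\ref{dec}) gives
$\xi_t\le C2^{-t}+C\epsilon\sum_{m<t}2^{-m}\xi_{t-m}$. For small $\epsilon$,
induction yields $\xi_t\le C2^{-0.9t}$. Thus $d_{\min}\ge0.9$, and condition
(\ref{H2}) holds too.

\subsection{Failure of equipartition}

For $q=2$ the energy is $H=|z-z'|^2/4$, so $\Omega$ is determined by the
correlation integral $\Phi(r)=\mu\otimes\mu\{|z-z'|\le r\}$. Take $r=u2^{-t}$
with $0.8\le u\le0.95$ and $t$ large. Put $L=\lceil2\log_2(1/\epsilon)\rceil$
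and $\mu^+=\mu_{\ge t+L}$.

By Eq.~(\ref{small}), pairs with neither point from $\mu^+$ contribute
$O(\epsilon^2L^2r^\tau)$. The measure $\mu_m$ lies in the strip
$0.96\le2^m{\rm Im}\,z\le1.04$. So for $m\le t$ it is farther than $r$ from the
support of $\mu^+$.

The measures $\eta_m$ converge to the Lipschitz density $\varrho$ of a sum of
independent uniform variables on $[0,1]$ and $[0,\sqrt2]$. The measure $\mu^+$
arises from $2^{-a(t+L)}\varrho(x){\rm d}x$ on the real axis by displacements
of size $O(\epsilon^2r)$. Consequently, for $|y|\le0.65r$, the disc of radius
$r$ about $x+{\rm i}y$ has $\mu^+$-mass
\[
2r\,2^{-a(t+L)}\left[\varrho(x)\sqrt{1-y^2/r^2}+O(\epsilon^2)\right].
\]
We integrate this against $\mu^+$ and against $\mu_{t+j}$, $1\le j<L$. Let $Y$
be the imaginary part of a point with law $S\mu$. Then
\begin{equation}
\frac{\Phi(r)}{2r\,2^{-2a(t+L)}\int\varrho^2}=1+2\epsilon\sum_{j=1}^{L-1}
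\left\langle\sqrt{1-x_j^2}\right\rangle+O(\epsilon^2L^2),\qquad
x_j=\frac{2^{-j}Y}u. \label{Phi}
\end{equation}
Here $x_j\le1.3\cdot2^{-j}$. The derivative of the sum with respect to $\ln u$
is therefore at most
\[
\sum_{j\ge1}\frac{1.69\cdot4^{-j}}{\sqrt{1-0.65^2}}<0.75.
\]
Comparing the two ends of the range of $u$, we obtain for all large $t$
\begin{equation}
\ln\frac{\Phi(0.95\cdot2^{-t})}{\Phi(0.8\cdot2^{-t})}\le
(1+1.5\epsilon)\ln\frac{0.95}{0.8}+O(\epsilon^2L^2). \label{fail}
\end{equation}
On the other hand, $\tau=1+2a>1+2.8\epsilon$. For small $\epsilon$, the ratio
$\Phi(\theta r)/\Phi(r)$ with $\theta=0.95/0.8$ thus does not tend to
$\theta^\tau$.

If $E_2/T$ had a limit, $Z_2$ would be regularly varying, with index $-\tau/2$
by Eq.~(\ref{U}). Karamata's theorem would then give
$\Phi(\theta r)/\Phi(r)\to\theta^\tau$, which we have just excluded. For $N=1$,
the distribution (\ref{Ts}) requires this same limit. The same holds for any
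$N$, since regular variation of $\Omega$ is equivalent to that of $Z_2^N$.
Theorem 2 is proved.

\section{Conclusion}

On a self-similar line with incommensurate ratios and $f(d(q))>0$, the power
law for the statistical weight is enough to give the equipartition law with
specific heat $\tau(q)/2$, however the parts of the phase space overlap. For
integer $q$ it also gives the Tsallis distribution. Under weak separation,
incommensurability alone suffices in every dimension. In the plane, overlaps
can confine the escort measure near lines that feel a single similarity ratio,
and both laws can then fail. We have not treated the line when the amplitude in
Eq.~(\ref{1}) is unbounded or $f(d(q))=0$, nor the optimization of the spectrum
considered in \cite{Ol}.

\end{document}
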